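\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[breaklinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tl}{\tilde}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\inum}{\operatorname{int}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Foliations on connected sums by cut and paste]
{Finite energy foliations on contact connected sums by cut and paste}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fish and Siefring proved that a contact connected sum inherits a stable
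finite energy foliation from the contact $3$-manifold on which it is performed.
We give a short proof which uses no moduli spaces, no Fredholm theory and no
compactness theorem. Adding a logarithmic potential to the heights of the leaves
makes the data rotationally symmetric near the two points of the sum. The leaves
in the neck are then the gradient lines of a function of two variables with one
saddle. The new foliation coincides with the old one outside an arbitrarily small
neighborhood of the two points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main result}

Throughout, $M$ is a closed $3$-manifold, possibly disconnected, and $\lambda$
is a nondegenerate contact form on $M$ with kernel $\xi$ and Reeb vector field $X$.
We write $\J(M,\lambda)$ for the set of complex structures $J$ on $\xi$ such that
$d\lambda(\cdot,J\cdot)$ is a metric. Each of them determines a translation-invariant
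almost complex structure $\tl J$ on $\R\times M$, with $\tl J\partial_a=X$ and
$\tl J|_\xi=J$; here $a$ is the coordinate on $\R$. The \emph{energy} of a
$\tl J$-holomorphic curve $C$ is
\[
E(C)=\sup_\varphi\int_C d(\varphi(a)\lambda),
\]
where $\varphi$ ranges over the smooth nondecreasing functions $\R\to[0,1]$.

A \emph{finite energy foliation} for $(M,\lambda,J)$ is a smooth foliation $\F$ of
$\R\times M$ whose leaves are embedded punctured $\tl J$-holomorphic curves and for
which $E(\F):=\sup_{C\in\F}E(C)$ is finite. A leaf is \emph{trivial} if it is the
cylinder over a periodic orbit of $X$. Following \cite{FS}, we call $\F$
\emph{stable} if
\begin{enumerate}
\item every nontrivial leaf has index $1$ or $2$, and
\item $C*D=0$ for all nontrivial leaves $C$ and $D$, including $C=D$.
\end{enumerate}
The index and Siefring's intersection number $*$ are reviewed in
Section~\ref{s:background}.

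Hofer, Wysocki and Zehnder \cite{HWZfol} constructed such foliations for generic
data on the tight $3$-sphere and used them to count periodic orbits. Further examples
are due to Wendl \cite{Wot,Wob} and Abbas \cite{Abbas}. With the restricted
three-body problem in mind, Fish and Siefring \cite[Theorem 1.1]{FS} proved that
the existence of a stable foliation survives the contact connected sum of Meckert and
Weinstein \cite{Meckert,Weinstein}. We give a new proof of their theorem, in the
following form.

\begin{theorem}\label{t:main}
Let $\F$ be a stable finite energy foliation for $(M,\lambda,J)$, let $p\ne q$ be
points of $M$, and let $(M',\xi')$ be the contact connected sum at $(p,q)$. Then there
are a nondegenerate contact form $\lambda'$ with kernel $\xi'$, a
$J'\in\J(M',\lambda')$, and a stable finite energy foliation $\F'$ for
$(M',\lambda',J')$ with $E(\F')=E(\F)$.

Moreover, if the sum is formed inside a given neighborhood $\OO$ of $\{p,q\}$, one can
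arrange that $\lambda'=\lambda$ and $J'=J$ on $M\setminus\OO$, and that $\F'$ and $\F$
restrict to the same foliation of $\R\times(M\setminus\OO)$.
\end{theorem}

In \cite{FS} the first assertion is stated for an open dense set of pairs $(p,q)$.
Allowing all pairs costs nothing, since contactomorphisms move points freely. The proof
in \cite{FS} also localizes $\lambda'$ and $J'$, but it does not localize the change
in the leaves.

That proof, which to our knowledge is the only one so far, fixes $\lambda'$ and $J'$
first and then looks for the leaves. Automatic transversality is used to continue
families of old leaves into the neck, the compactness theorem of symplectic field theory
produces limiting buildings, and intersection theory identifies those buildings and shows
that the curves fill the manifold. We choose the data and the leaves together, in
three steps.
\begin{enumerate}
\item Near $p$ the leaves are graphs $a=h(t,w)+\text{const}$ over discs
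$\{t=\text{const}\}$, and $\lambda=f\,dt+d^ch$. Conversely, any pair $(f,h)$ satisfying
two strict inequalities defines a contact form with a holomorphic foliation. Adding a
small multiple of $\log(\eta^2+|w|^2)$ to $h$ gains enough in these inequalities to let
us make $f$ and $h$ rotationally symmetric near $p$. We do the same at $q$.
\item The connected sum can now be formed equivariantly. If $R$ generates the rotations,
then $R$ and $\tl JR$ span a holomorphic foliation of the symplectization of the neck.
It agrees with the old foliation near the boundary, because the old leaves are invariant
there.
\item Where the leaves are transverse to $\xi$, a small change of the contact form can be
absorbed into $J$ without moving any leaf. This gives nondegeneracy.
\end{enumerate}
Apart from two planes and one trivial cylinder (up to translation), the new leaves are
the old ones with some discs exchanged for other discs or for half-cylinders. Their
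energies, indices and intersection numbers can therefore be read off.

Several ingredients are borrowed. The contact form on the neck and the function that
controls its Reeb flow are those of \cite[Section 5]{FS}; we verify what we need about
them. The passage from gradient lines to circle-invariant holomorphic cylinders goes
back to Bourgeois \cite{Bourgeois}, and the version closest to ours is Siefring's
\cite[Section 3]{Sie17}. Wendl \cite{Wot,Wob} uses rotational symmetry to write down
leaves near transverse knots, and Avdek \cite{Avdek} constructs holomorphic foliations
near convex hypersurfaces. Step (1) is akin to the creation of an elliptic point in a
characteristic foliation (compare \cite{Giroux}). The finiteness statement in
Lemma~\ref{l:stable} appears in \cite[Section 4]{FS}, where it is proved by compactness;
we use the direction-of-approach argument of \cite[Section 5.3.1]{Sie11} instead. What we
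add is the reduction to the symmetric case in step (1), together with the observation
that it turns the theorem into a local construction.

The method depends on the freedom to choose $\lambda'$ and $J'$, which the theorem grants.
It says nothing about prescribed data on the neck. The continuation argument of \cite{FS}
allows more general $J'$, and foliations for given Hamiltonians, as in \cite{LS}, are
outside our scope.

\subsection{Outline of the paper}
Section~\ref{s:background} states the results we quote. Section~\ref{s:foliations}
derives the local form of a stable foliation. Steps (1) and (2) are carried out in
Section~\ref{s:sum}. Step (3) and the verification of stability are in
Section~\ref{s:proof}.

\section{Background on Reeb dynamics and pseudoholomorphic curves}\label{s:background}

\subsection{Contact forms}
We use Gray's stability theorem, and the fact that the compactly supported
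contactomorphisms of a connected open set act transitively on it \cite{Geiges}. Together
they show that, in forming a connected sum inside $\OO$, we may move $p$ and $q$ within
their components of $\OO$, and we may deform $\xi$ on a compact subset of $\OO$. We also
use the relative form of the genericity of nondegenerate contact forms.

\begin{theorem}[{\cite[Appendix A]{ABW}}]\label{t:generic}
Let $\alpha$ be a contact form on a closed manifold and let $V$ be an open subset. There
are smooth positive functions $g$, equal to $1$ outside $V$ and arbitrarily
$C^\infty$-close to $1$, such that every periodic orbit of $g\alpha$ which meets $V$ is
nondegenerate.
\end{theorem}

\subsection{Energy and index}
Let $\pi:TM\to\xi$ be the projection along $X$. A map $(a,u)$ from a Riemann surface
$(\dot\Sigma,j)$ to $\R\times M$ is $\tl J$-holomorphic if and only if
\begin{equation}\label{e:CR}
u^*\lambda\circ j=da,\qquad \pi\,du\circ j=J\,\pi\,du .
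\end{equation}
For a finite energy curve, $\dot\Sigma$ is a closed surface with finitely many punctures.
At each puncture $z$ the curve has a positive or negative \emph{end}, asymptotic to the
cylinder over a periodic orbit $\gamma_z$, which may be multiply covered
\cite{Hofer,HWZ1}. Conversely, a curve with such ends has finite energy. By Stokes'
theorem,
\begin{equation}\label{e:energy}
E(C)=\sum_{z\text{ positive}}T_z,\qquad
0\le\int u^*d\lambda=E(C)-\sum_{z\text{ negative}}T_z ,
\end{equation}
where $T_z$ is the period of $\gamma_z$.

Fix trivializations $\Phi$ of $\xi$ along the simple periodic orbits, and let $\mu^\Phi$
denote the Conley--Zehnder index. An orbit $\gamma$ is \emph{even} if $\mu^\Phi(\gamma)$
is even. With $\pm_z$ the sign of $z$ and $c_1^\Phi$ the relative Chern number, the index
of $C$ is
\[
\ind(C)=2c_1^\Phi(u^*\xi)-\chi(\dot\Sigma)+\sum_z\pm_z\mu^\Phi(\gamma_z).
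\]
Its parity is that of the number of ends at even orbits.

Suppose that $u$ is an immersion transverse to $X$, so that
$\pi\,du:T\dot\Sigma\to u^*\xi$ is a complex isomorphism. In holomorphic cylindrical
coordinates $(s,\theta)$ on the end $z$, with $\theta$ running in the direction of the
orbit, let $n_z$ be the winding number of $\pi\,\partial_su$ relative to $\Phi$. Counting
the zeros of a vector field equal to $\partial_s$ on the ends gives
$\chi(\dot\Sigma)=c_1^\Phi(u^*\xi)+\sum\pm_zn_z$. Hence
\begin{equation}\label{e:index}
\ind(C)=\chi(\dot\Sigma)+\sum_z\pm_z\bigl(\mu^\Phi(\gamma_z)-2n_z\bigr).
\end{equation}

\subsection{Asymptotics and intersections}
Let $\gamma:\R/\Z\to M$ parametrize an orbit of period $T$. Far out, an end asymptotic to
$\gamma$ is the image of a map
\[
(s,\theta)\mapsto\bigl(Ts,\exp_{\gamma(\theta)}U(s,\theta)\bigr),\qquad
U(s,\theta)\in\xi_{\gamma(\theta)},
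\]
where $\exp$ comes from an auxiliary metric. We call $U$ a \emph{representative} of the
end. If $\gamma$ is multiply covered, an end has finitely many representatives, which
differ by shifts of $\theta$.

\begin{theorem}[\cite{HWZ2,Sie08}]\label{t:asymptotics}
Fix an even orbit $\gamma$ and a sign. There are a number $\nu\ne0$ and a nowhere zero
section $\mathbf e$ of $\gamma^*\xi$ such that every representative of an end of that
sign at $\gamma$ satisfies
\[
U(s,\theta)=e^{\nu s}\bigl(c(U)\,\mathbf e(\theta)+o(1)\bigr)
\]
for some $c(U)\in\R$, possibly zero. The difference of two representatives $U$ and $U'$
vanishes either identically or nowhere for large $|s|$. In the second case its winding
number is $\mu^\Phi(\gamma)/2$ if and only if $c(U)\ne c(U')$.
\end{theorem}

Here $\nu$ is the eigenvalue of the asymptotic operator nearest to zero on the relevant
side. At an even orbit it is simple, and it is the only eigenvalue on that side whose
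eigenfunctions have winding $\mu^\Phi(\gamma)/2$ \cite[Section 3]{HWZ2}. The statement
is the relative asymptotic formula of \cite{Sie08} read in light of this fact.

\begin{theorem}[{\cite[Theorems 2.1, 2.2 and Section 3.2]{Sie11}; see also
\cite{Wbook}}]\label{t:star}
The number $C*D$ is unchanged when either curve is translated. If $C$ and $D$ are
distinct connected embedded curves, then
\[
C*D=\inum(C,D)+\sum_{(z,z')}\delta_\infty(z,z'),
\]
where the sum runs over the pairs consisting of an end of $C$ and an end of $D$ which
have the same sign and converge to covers of the same simple orbit. Furthermore:
\begin{enumerate}
\item $\inum(C,D)\ge0$, with equality exactly when $C\cap D=\emptyset$.
\item $\delta_\infty(z,z')\ge0$, and this number depends only on the germs of the two
ends and on $(\lambda,J)$ near the orbit.
\item If $\gamma_z=\gamma_{z'}=\gamma$ is even, then $\delta_\infty(z,z')=0$ exactly when
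$U-U'$ has winding number $\mu^\Phi(\gamma)/2$ for all representatives $U$ of $z$ and
$U'$ of $z'$.
\end{enumerate}
\end{theorem}

\section{Stable finite energy foliations and their local form}\label{s:foliations}

\begin{lemma}\label{l:transverse}
If a finite energy foliation is invariant under translation, then each nontrivial leaf
projects to $M$ by an injective immersion transverse to $X$.
\end{lemma}

\begin{proof}
The flow of $\partial_a$ preserves the foliation, so in a foliation chart the transverse
components of $\partial_a$ are constant on plaques. Thus a leaf tangent to $\partial_a$
at one point is tangent to $\partial_a$ and $X=\tl J\partial_a$ everywhere, and is
trivial. The tangent planes of a nontrivial leaf $C$ are therefore complex lines
different from $\operatorname{span}(\partial_a,X)$, hence transverse to it. If the
projection of $C$ had a double point, $C$ would meet one of its nonzero translates and so
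would equal it. Since $d\lambda>0$ on $C$, this would give $\int_Cd\lambda=\infty$,
contradicting \eqref{e:energy}.
\end{proof}

From now on $\F$ is stable. Because $\lambda$ is nondegenerate, only finitely many
periodic orbits have period at most $E(\F)$. Let $\PP\subset M$ be their union. By
\eqref{e:energy}, it contains the asymptotic limits of all leaves.

\begin{lemma}\label{l:stable}
$\F$ is invariant under translation, and up to translation it has finitely many leaves of
index $1$.
\end{lemma}

\begin{proof}
Let $C'$ be a translate of a nontrivial leaf $C$, and let $D$ be the leaf through a point
of $C'$ outside $\R\times\PP$. Then $D$ is nontrivial and $C'*D=C*D=0$. As $C'$ meets
$D$, Theorem~\ref{t:star} gives $C'=D$.

A leaf of index $1$ has an end at an even orbit. Choose such an end and a representative
$U$. Label the leaf by the orbit, the sign of the end, and whether $c(U)$ is positive,
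negative or zero. There are finitely many labels. Translation by $a_0$ multiplies $c(U)$
by $e^{-\nu a_0/T}$, so if two leaves have the same label we can translate one of them to
make the two coefficients equal. The leaves must then coincide, since otherwise
Theorems~\ref{t:asymptotics} and~\ref{t:star} would make their intersection number
positive.
\end{proof}

A \emph{box} is a set $\Omega=[-\ell,\ell]\times\DD\subset M$ in a chart with coordinates
$t$ and $w=x+iy$, where $\DD$ is the closed unit disc. Its \emph{plaques} are the discs
$\{t=\text{const}\}$. The operators $\nabla$, $\Delta$ and $d^ch=h_x\,dy-h_y\,dx$ act in
the variable $w$ only.

\begin{lemma}\label{l:graphs}
Let $\alpha$ be a contact form on a box such that $d\alpha>0$ on the plaques. Suppose that
$j$ is a smooth family of positively oriented complex structures on the plaques, and that
$h$ is a smooth function with $\alpha\circ j=dh$ on each plaque. Then $\pi j\pi^{-1}$ is a
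compatible complex structure on $\ker\alpha$. The graphs of the functions $h+c$, $c\in\R$,
over the plaques are holomorphic for it and foliate $\R\times\Omega$.
\end{lemma}

\begin{proof}
The Reeb field spans $\ker d\alpha$ and so is transverse to the plaques. Thus $\pi$ maps
their tangent planes isomorphically to $\ker\alpha$, preserving $d\alpha$. Both equations
\eqref{e:CR} hold by construction.
\end{proof}

For $\alpha=f\,dt+d^ch$ one computes
$\alpha\wedge d\alpha=Q(f,h)\,dt\wedge dx\wedge dy$, where
\begin{equation}\label{e:Q}
Q(f,h)=f\Delta h-\nabla f\cdot\nabla h-\det(\nabla h,\nabla h_t).
\end{equation}
Call $(f,h)$ \emph{admissible} if $Q(f,h)>0$ and $\Delta h>0$. In that case
Lemma~\ref{l:graphs} applies to $\alpha$ with $j=i$. Restricting the identity
$\iota_{X_\alpha}(\alpha\wedge d\alpha)=d\alpha$ to a plaque also shows that the Reeb field
$X_\alpha$ satisfies
\begin{equation}\label{e:increasing}
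dt(X_\alpha)=\Delta h/Q(f,h)>0 .
\end{equation}

\begin{lemma}\label{l:box}
Every $p\in M\setminus\PP$ is the center of an arbitrarily small box in which
$(\lambda,J,\F)$ is given, as in Lemma~\ref{l:graphs} with $j=i$, by an admissible pair
$(f,h)$ with
\[
h(t,0)=0,\qquad f(t,0)=1,\qquad f\ge\tfrac12 .
\]
\end{lemma}

\begin{proof}
Let $t\mapsto p_t$ be the Reeb trajectory with $p_0=p$. Small pieces of the leaves through
the points $(0,p_t)$ sweep out a hypersurface in $\R\times M$. By Lemma~\ref{l:transverse}
it is transverse to $\partial_a$, so it is the graph of a function $h$ near $p$ with
$h(p_t)=0$. The pieces project to the level sets of a function $t$ with $t(p_t)=t$, and by
invariance all leaves are locally graphs of $h+c$ over these level sets. The level sets
inherit a smooth family of complex structures. By the existence of isothermal coordinates
depending smoothly on a parameter \cite{Nirenberg}, there is a smooth function $w$ near $p$
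which is a holomorphic coordinate on each of them. Normalize $w(p_t)=0$, and rescale $w$
to obtain a small box.

By \eqref{e:CR}, $\lambda$ restricts to $d^ch$ on the plaques and $J=\pi i\pi^{-1}$. Thus
$\lambda=f\,dt+d^ch$ for some $f$, and $\Delta h>0$. On the axis $w=0$ we have
$X=\partial_t$, so $f=1$ and $Q(f,h)=\Delta h>0$ there. Shrinking the box finishes the
proof.
\end{proof}

\section{The connected sum construction}\label{s:sum}

\subsection{Making the data symmetric}

\begin{proposition}\label{p:symmetric}
Let $(f,h)$ be as in Lemma~\ref{l:box}. There is a smooth path $(f_\tau,h_\tau)$,
$\tau\in[0,1]$, of admissible pairs, starting at $(f,h)$ and constant outside a compact
subset of the interior of $\Omega$, such that near $p$
\[
f_1=1,\qquad h_1=K\eta\log(\eta^2+|w|^2)
\]
for some constants $K,\eta>0$.
\end{proposition}

\begin{proof}
Write $r=|w|$. Choose a radial function $\beta:\C\to[0,1]$ supported in $\{r<1\}$ and equal
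to $1$ for $r\le\frac12$, and a function $\kappa:\R\to[0,1]$ supported in $(-\ell,\ell)$ and
equal to $1$ near $0$, both smooth. For small $\eta>0$ let $\beta_\eta(w)=\beta(w/\eta)$.
The functions $h$, $h_t$ and $1-f$ vanish on the axis, so they are $O(\eta)$ on the support
of $\beta_\eta$. Hence
\begin{equation}\label{e:cutoff}
\beta_\eta h,\quad \beta_\eta h_t,\quad \beta_\eta(1-f)\quad
\text{are bounded, together with their $w$-gradients,}
\end{equation}
uniformly in $\eta$, and $|\Delta(\beta_\eta h)|\le(K-1)/\eta$ for some $K>1$ independent of
$\eta$. Fix this $K$ and define
\begin{gather*}
b=K\eta\,\beta(w)\log(\eta^2+r^2),\qquad k=b-\beta_\eta h,\qquad \sigma=\tau\kappa(t)^2,\\
h_\tau=h+\sigma k,\qquad f_\tau=f+\sigma\beta_\eta(1-f).
\end{gather*}
These have the required support and the required form near $p$, and $f_\tau\ge\frac12$. It
remains to prove admissibility for small $\eta$. Below, constants are independent of $\eta$,
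of $\tau$ and of the point. Note that $|\sigma_t|=O(\sqrt\sigma)$, and that for
$r\le\frac12$
\[
|\nabla b|=\frac{2K\eta r}{\eta^2+r^2}\le K,\qquad
\Delta b=\frac{4K\eta^3}{(\eta^2+r^2)^2}.
\]

\emph{The region $r\le\eta^{4/5}$.} For $r\le\eta$ we have $\Delta b\ge K/\eta$, so
$\Delta k\ge1/\eta$. For $\eta\le r\le\eta^{4/5}$ we have
$\Delta k=\Delta b\ge K\eta^{-1/5}$. Thus $\Delta k\ge\eta^{-1/5}$ on the whole region, and
in particular $\Delta h_\tau>0$. By \eqref{e:cutoff} and the bound on $\nabla b$, the change
in \eqref{e:Q} is $\sigma f_\tau\Delta k+O(\sigma+|\sigma_t|)$. So for some constant $c$,
\[
Q(f_\tau,h_\tau)-Q(f,h)\ \ge\ \tfrac12\eta^{-1/5}\sigma-c\sqrt\sigma
\ \ge\ -\tfrac12c^2\eta^{1/5}.
\]

\emph{The region $r\ge\eta^{4/5}$.} Here $f_\tau=f$ and $h_\tau=h+\sigma b$. Where
$r\le\frac12$ we have $|\nabla b|\le2K\eta^{1/5}$ and $\Delta b>0$. Where $r\ge\frac12$ the
$C^2$-norm of $b$ is $O(\eta)$. Therefore
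\[
\Delta h_\tau\ge\Delta h-O(\eta),\qquad Q(f_\tau,h_\tau)\ge Q(f,h)-O(\eta^{1/5}).
\]

Since $\Delta h$ and $Q(f,h)$ have positive minima on $\Omega$, every small $\eta$ works.
\end{proof}

Apply the proposition in two disjoint boxes $\Omega_p,\Omega_q\subset M\setminus\PP$
centered at $p$ and $q$. The pairs $(f_1,h_1)$ and Lemma~\ref{l:graphs} give new data
$(\lambda_1,J_1,\F_1)$ on $M$, equal to the old data outside the boxes. The foliation $\F_1$
is simply the image of $\F$ under the diffeomorphism
\[
(a,x)\mapsto\bigl(a+(h_1-h)(x),\,x\bigr),
\]
where $h_1-h$ is extended by zero. So its leaves have the same projections and the same ends
as those of $\F$. The forms $f_\tau\,dt+d^ch_\tau$ deform $\xi$ to $\ker\lambda_1$ within
the boxes.

Near $p$, and likewise near $q$, put $\zeta=2\sqrt{K\eta/(\eta^2+|w|^2)}\;w$ and
$\phi=\arg\zeta$. Then
\[
\lambda_1=dt+\tfrac12|\zeta|^2\,d\phi .
\]
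Let $O(2)$ act by the rotations of $\zeta$ and the reflection
$(t,\zeta)\mapsto(-t,\bar\zeta)$. Rotations preserve $\lambda_1$ and the reflection reverses
its sign. The metric $d\lambda_1(\cdot,J_1\cdot)$ on $\ker\lambda_1$ equals
$\Delta h_1\,|dw|^2$, so it is $O(2)$-invariant. The leaves of $\F_1$ are invariant under
rotation here, because $h_1$ is radial. Fix $\ep\in(0,1)$ so that all of this holds on
neighborhoods of the two copies $Z_p$ and $Z_q$ of
\[
Z=\{|t|\le\ep,\ |\zeta|\le\ep\}.
\]

\subsection{The neck and its Reeb flow}
We use the model of \cite[Section 5]{FS}. Give $\R\times S^2$ the coordinates
$(\rho,v,\omega)\in\R\times\R\times\C$ with $v^2+|\omega|^2=1$, write $\phi=\arg\omega$, and
set
\[
\lambda_N=3v\,d\rho+\rho\,dv+\tfrac12|\omega|^2d\phi,\qquad
\Psi(\rho,v,\omega)=(\rho^3v,\rho\omega).
\]
Then $\lambda_N\wedge d\lambda_N=-(1+2v^2)\,d\rho\wedge dv\wedge d\phi$. As $dv\wedge d\phi$
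is an area form on $S^2$, the form $\lambda_N$ is contact. Each nonzero orbit of the
dilations $(t,\zeta)\mapsto(\rho^3t,\rho\zeta)$, $\rho>0$, crosses the unit sphere once and
transversely. So $\Psi$ maps each of $\{\rho>0\}$ and $\{\rho<0\}$ diffeomorphically onto
$(\R\times\C)\setminus\{0\}$. Moreover
\[
\Psi^*\bigl(dt+\tfrac12|\zeta|^2d\phi\bigr)=\rho^2\lambda_N ,
\]
and $\Psi$ is equivariant when $O(2)$ acts on $(v,\omega)$ as it does on $(t,\zeta)$.

The \emph{neck} is the compact set $N=\Psi^{-1}(Z)$. Glue it to $M\setminus\{p,q\}$ by using
$\Psi$ to identify $N\cap\{\rho>0\}$ with $Z_p\setminus\{p\}$ and $N\cap\{\rho<0\}$ with
$Z_q\setminus\{q\}$. The result $M'$, with the contact structure defined by $\lambda_1$ and
$\lambda_N$, is the contact connected sum of $(M,\ker\lambda_1)$ at $(p,q)$.

Choose a smooth function $G(\rho)>0$ with
\[
G=\rho^2\ \text{ for }|\rho|\ge\ep/2,\qquad \rho\,G'>0\ \text{ for }\rho\ne0,\qquad G''(0)>0 .
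\]
For instance, add to $\rho^2$ a small positive multiple of a cutoff function equal to $1$
near $0$. The set $\{|\rho|\le\ep/2\}$ lies in the interior of $N$, so we obtain a contact
form $\lambda_2$ on $M'$ which is $G\lambda_N$ on $N$ and $\lambda_1$ elsewhere. For the rest
of this section, $X$ and $\pi$ refer to $\lambda_2$. Let $R=\partial_\phi$ and
\[
m=\lambda_2(R)=\tfrac12G(\rho)(1-v^2),\qquad\text{so that}\qquad dm=-\iota_Rd\lambda_2 .
\]
The quotient $\bar N=N/S^1$ is a compact region in the strip
$\R\times[-1,1]\ni(\rho,v)$. For $|v|<1$ the only critical point of $m$ is the origin, and it
is a nondegenerate saddle. Let $\gamma_0=\{\rho=v=0\}$ be the circle over it.

\begin{lemma}\label{l:reeb}
The circle $\gamma_0$ is the only simple periodic orbit of $X$ contained in $N$. It is
nondegenerate, as are its covers, and $\mu^\Phi(\gamma_0)=0$ in a rotation-invariant
trivialization $\Phi$.
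\end{lemma}

\begin{proof}
Put $A=G^2(1+2v^2)$. Contracting $\iota_X(\lambda_2\wedge d\lambda_2)=d\lambda_2$ with $R$
gives $\iota_X(A\,d\rho\wedge dv)=-dm$, that is,
\begin{equation}\label{e:reeb}
X\rho=Gv/A,\qquad Xv=G'(1-v^2)/(2A).
\end{equation}
So $\gamma_0$ is an orbit. It is the only closed one, because
$X(\rho v)=\bigl(Gv^2+\frac12\rho G'(1-v^2)\bigr)/A$ is positive off $\gamma_0$. The quotient
map identifies each contact plane along $\gamma_0$ with $T_0\bar N$. In this invariant
trivialization the linearized flow is that of the linearization of \eqref{e:reeb} at the
origin, which has real eigenvalues of opposite signs since $G(0),G''(0)>0$. Such a path of
symplectic matrices is nondegenerate at all positive times and has Conley--Zehnder index $0$.
\end{proof}

\subsection{The leaves in the neck}
By averaging, choose an $O(2)$-invariant metric on $\ker\lambda_2|_N$ which equals
$d\lambda_1(\cdot,J_1\cdot)$ near $\partial N$. Let $J_2$ be rotation by a right angle in this
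metric, in the sense given by $d\lambda_2$, and extend it by $J_1$ outside $N$. Then
$J_2\in\J(M',\lambda_2)$. On $N$ it commutes with rotations and anticommutes with the
reflection.

\begin{proposition}\label{p:neck}
There is a smooth translation-invariant foliation of $\R\times N$ by $\tl J_2$-holomorphic
surfaces which agrees with $\F_1$ near $\R\times\partial N$. Its leaves are the following.
\begin{enumerate}
\item The cylinder $\R\times\gamma_0$.
\item The translates of two planes $P^\pm$, each with a positive end at $\gamma_0$.
\item For each disc of $\F_1$ over a slice $\{t=t_0\}$ of $Z_p$ or $Z_q$, one surface with the
same boundary circle. It is a disc if $t_0\ne0$, and a half-cylinder with a negative end at
$\gamma_0$ if $t_0=0$.
\end{enumerate}
All leaves are invariant under rotation, and all ends at $\gamma_0$ are simply covered and
have $n_z=0$ in the trivialization of Lemma~\ref{l:reeb}.
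\end{proposition}

\begin{proof}
\emph{The foliation.} Let $Y=-J_2\pi R$. This vector field is $O(2)$-invariant, and since
$R=mX+\pi R$ we have
\begin{equation}\label{e:JR}
-\tl J_2R=m\,\partial_a+Y .
\end{equation}
For $e\in\ker\lambda_2$ we have $dm(e)=d\lambda_2(e,\pi R)=d\lambda_2(e,J_2Y)$, so $Y$ is the
gradient of $m$ along the contact planes. Where $|v|<1$ we have $m>0$, and the contact planes
project isomorphically to $T\bar N$. There $Y/m$ descends to a vector field $W$ on $\bar N$,
which is the gradient of $m$ for some Riemannian metric.

The field $W$ extends smoothly to the two \emph{axes} $v=\pm1$. Indeed, a smooth invariant
function on $N$ is a smooth function of $(\rho,v)$, by Whitney's theorem on even functions
\cite{Whitney}. The invariant functions $Y\rho$ and $Yv$ vanish on the axes, so they are smooth
multiples of $m$. Near the axes $|\pi R|$ is comparable to $|\omega|$ and $m$ is comparable to
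$|\omega|^2$. So $Wm=|\pi R|^2/m$ stays positive there, and $W$ points strictly into $\bar N$
along the axes.

We take as leaves the preimages in $\R\times N$ of the trajectories of the nowhere vanishing
field $\partial_a+W$ on $\R\times\bar N$. Off the axes they form a smooth foliation tangent to
$R$ and, by \eqref{e:JR}, to $\tl J_2R$. Near an axis, following trajectories back to
$v=\pm1$ defines a smooth retraction onto $\R\times(\text{axis})$. This retraction is a
submersion and its fibers are the leaves. So the foliation is smooth there too, and holomorphic
by continuity. Near $\R\times\partial N$ the leaves of $\F_1$ are holomorphic and
rotation-invariant, hence also tangent to $R$ and $\tl J_2R$. So the two foliations agree there.

\emph{The trajectories of $W$.} Besides the two axes, the boundary of $\bar N$ consists of four
arcs $\{t=\pm\ep\}$ and two \emph{sides} $\{|\zeta|=\ep\}$. The four arcs are trajectories, by
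the agreement with $\F_1$. Along the sides $m=\frac12|\zeta|^2$, so $W$ points outward. The
origin is the only zero of $W$, it is a hyperbolic saddle, and $m$ increases along all other
trajectories. By compactness, each of those trajectories starts on an axis or at the origin and
ends on a side or at the origin, and none both starts and ends at the origin.

The origin itself gives the leaf (1). The two stable separatrices start on axes and give the
leaves (2). By the reflection symmetry, $W$ is tangent to $\{v=0\}$. As $m$ increases with
$|\rho|$ on this line, its two halves are the two unstable separatrices. They reach the two
sides at $t=0$ and give the half-cylinders in (3). Every other trajectory runs from an axis to
a side and gives discs. Finally, the boundary circles of the discs of $\F_1$ in (3) are exactly
the rotation orbits over the sides, and each of these lies on exactly one new leaf.

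\emph{The ends.} The fields $m\,\partial_a+Y$ and $R$ commute. By \eqref{e:JR} their flows give
holomorphic coordinates $(s,\phi)$ on the leaves over a separatrix. As $s\to+\infty$ on a stable
separatrix, or $s\to-\infty$ on an unstable one, the circles $\{s=\text{const}\}$ converge
exponentially to $\gamma_0$, simply covered, and $\partial_sa=m\to G(0)/2>0$. So the end is
positive in the first case and negative in the second. The field $\pi\,\partial_su=Y$ is
rotation-invariant, so $n_z=0$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

We may assume that $\OO$ is a pair of disjoint open balls, and we may move $p$ and $q$ within
them. The points of $M\setminus\PP$ at which the projected leaf is tangent to $\xi$ form a
relatively closed set with empty interior, because $\xi$ is nowhere integrable. By
Lemma~\ref{l:stable}, the projections of the leaves of index $1$ have measure zero. We can
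therefore choose $p,q\notin\PP$ so that
\begin{itemize}
\item they lie on the projections of leaves $C_p$ and $C_q$ of index $2$, which are not
translates of one another, and
\item these projections are transverse to $\xi$ at $p$ and $q$.
\end{itemize}
Take disjoint boxes $\Omega_p,\Omega_q\subset\OO\setminus\PP$ as in Lemma~\ref{l:box}, so small
that $\nabla h\ne0$ on them; this is possible by the second condition. Carry out the
constructions of Section~\ref{s:sum}. Since $\ker\lambda_1$ is a deformation of $\xi$ within
$\OO$, we may identify $(M',\ker\lambda_2)$ with $(M',\xi')$.

Let $\F'$ be equal to $\F_1$ outside $\R\times N$ and to the foliation of
Proposition~\ref{p:neck} inside. It is a smooth, translation-invariant, $\tl J_2$-holomorphic
foliation of $\R\times M'$, and it agrees with $\F$ outside the boxes.

\begin{lemma}\label{l:nondegenerate}
There are a nondegenerate contact form $\lambda'=g\lambda_2$ and a $J'\in\J(M',\lambda')$ for
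which the leaves of $\F'$ are holomorphic. They agree with $\lambda_2$ and $J_2$ on $N$ and
outside the boxes.
\end{lemma}

\begin{proof}
Choose slightly smaller concentric boxes which contain in their interiors all the changes made
so far. Let $V$ be the union of the two open shells between the small and the large boxes. Take
$g$ from Theorem~\ref{t:generic} for $\lambda_2$ and $V$, so close to $1$ that $d\lambda'>0$ on
the plaques near $\bar V$. Note that $g-1$ vanishes to infinite order outside $V$.

Near $\bar V$ we have $dh\wedge\lambda'=g|\nabla h|^2dx\wedge dy>0$ on the plaques. So the
equations
\[
\lambda'\circ j'=dh,\qquad dh\circ j'=-\lambda'
\]
define a positively oriented complex structure $j'$ on them, which equals $i$ where $g=1$. As in
Lemma~\ref{l:graphs}, it determines a compatible $J'$, equal to $J_2$ outside $V$, for which the
same graphs $a=h+c$ are holomorphic.

Periodic orbits which meet $V$ are nondegenerate by the choice of $g$. An orbit which misses $V$
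lies either outside the interiors of the large boxes or in the connected sum of the small ones.
In the first case it is an orbit of $\lambda$ with unchanged linearized flow. Consider the second
case. By \eqref{e:increasing}, $t$ increases along the flow outside $N$, so the orbit meets $N$.
The flow can leave $N$ only through $\{t=\ep\}$ and can enter it only through $\{t=-\ep\}$. So a
trajectory which leaves $N$ and stays in the boxes never returns. The orbit thus lies in $N$, and
it is nondegenerate by Lemma~\ref{l:reeb}.
\end{proof}

We now list the leaves of $\F'$. The ends of a leaf $C\in\F$ converge to $\PP$, so $C$ meets the
part of $\R\times M$ over the boxes in a compact set, that is, in finitely many graphs over
plaques. Passing to $\F_1$ changes the heights of these graphs, and Proposition~\ref{p:neck} then
exchanges finitely many discs. Call the resulting leaf $C'$. The map $C\mapsto C'$ is a bijection
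from $\F$ onto the set of leaves of $\F'$ other than $\R\times\gamma_0$ and the translates of
$P^\pm$. Trivial leaves are unchanged.

A disc is exchanged for a half-cylinder exactly when it passes over $p$ or $q$. By
Lemma~\ref{l:transverse} and the choice of $p$ and $q$, this happens once for each translate of
$C_p$ or $C_q$, and never for any other leaf. Consequently:
\begin{itemize}
\item[(a)] If $C$ is not a translate of $C_p$ or $C_q$, then $C'$ is diffeomorphic to $C$ and has
the same ends.
\item[(b)] If $C$ is a translate of $C_p$ or $C_q$, then $C'$ is diffeomorphic to $C$ minus a
point. It has the ends of $C$ and one additional negative end at $\gamma_0$.
\end{itemize}
In particular every leaf of $\F'$ is a connected embedded holomorphic surface consisting of a
compact piece and finitely many asymptotically cylindrical ends. So it is a finite energy curve.

\begin{lemma}\label{l:energy}
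$E(\F')=E(\F)$.
\end{lemma}

\begin{proof}
The leaves $C$ and $C'$ have the same positive ends, so $E(C')=E(C)$ by \eqref{e:energy}. The
energy of each remaining leaf is the period of $\gamma_0$. This is at most $E(C_p')$, by
\eqref{e:energy} again, because $\gamma_0$ is a negative limit of $C_p'$.
\end{proof}

Thus $\F'$ is a finite energy foliation. The next two lemmas show that it is stable.

\begin{lemma}\label{l:index}
Every nontrivial leaf of $\F'$ has index $1$ or $2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:transverse}, formula \eqref{e:index} applies to the nontrivial leaves of both
foliations. An old end contributes the same term as before. An end at $\gamma_0$ contributes $0$,
by Lemma~\ref{l:reeb} and Proposition~\ref{p:neck}. So $\ind(C')=\ind(C)$ in case (a), and
$\ind(C')=\ind(C)-1=1$ in case (b). Finally, $\ind(P^\pm)=\chi(\C)=1$.
\end{proof}

\begin{lemma}\label{l:star}
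$D_1*D_2=0$ for all nontrivial leaves $D_1,D_2$ of $\F'$.
\end{lemma}

\begin{proof}
After translating $D_2$ if necessary, the two leaves are distinct and hence disjoint. By
Theorem~\ref{t:star} it suffices to show that every term $\delta_\infty(z,z')$ vanishes.

If $z$ and $z'$ are old ends, they are ends of two distinct nontrivial leaves of $\F$, and the data
near their limit have not changed. Those leaves have intersection number zero and all terms in
Theorem~\ref{t:star} are nonnegative, so $\delta_\infty(z,z')=0$.

Otherwise both ends converge to $\gamma_0$ and are invariant under rotation. Using an invariant
auxiliary metric, their representatives are independent of $\theta$ in the invariant
trivialization. The difference of the representatives therefore has winding number
$0=\mu^\Phi(\gamma_0)/2$, and again $\delta_\infty(z,z')=0$.
\end{proof}

All changes were made inside $\Omega_p\cup\Omega_q\subset\OO$, so
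Lemmas~\ref{l:nondegenerate}--\ref{l:star} prove Theorem~\ref{t:main}. \qed

\end{document}
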